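# On the Complexity of Second-Order Prefix Classes over Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A prefix class of second-order logic consists of all prenex sentences whose quantifiers follow a given pattern. For *existential* second-order logic, the complexity of these classes over graphs is known from work of Gottlob, Kolaitis, and Schwentick and of Tantau. Tantau asked whether prefix classes of *general* second-order logic can characterize further complexity classes, such as P. We settle this question for directed graphs, undirected graphs, and arbitrary relational structures. Every prefix class is first-order, NL-complete, or complete for a level of the polynomial hierarchy, and an explicit rule tells which. The rule accounts for the number and the arities of the relation quantifiers. For instance, $k$ alternating set quantifiers followed by $\forall x\exists y$ already reach the $k$th level. For basic graphs (undirected and without loops), we classify all classes $\Sigma^1_k(q)$ and $\Pi^1_k(q)$ with $k\ge2$ blocks and first-order prefix $q$. The known tractability of $\forall x\exists y$ on basic graphs does not survive a single alternation: the prefix $\forall Y\exists Z\forall x\exists y$ describes a $\Pi^p_2$-complete problem.

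## 1 Introduction

Second-order logic describes exactly the problems in the polynomial hierarchy [6, 16]. Many graph problems need very little of this logic. Bipartiteness is described by
$$\exists X\,\forall x\forall y\,\bigl(x\sim y\to(X(x)\leftrightarrow\neg X(y))\bigr),$$
and a second existential set quantifier suffices for 3-colorability. With a universal set quantifier in front, we can say that every 2-coloring of the vertices with loops extends to a 3-coloring. Writing $E_r$ and $A_r$ for quantifiers over $r$-ary relations and $e$ and $a$ for quantifiers over vertices, these sentences have the *patterns* $E_1aa$, $E_1E_1aa$, and $A_1E_1E_1aa$. One would like to read off from a pattern how hard the problems are that it can describe.

When all relation quantifiers are existential, this is possible. Gottlob, Kolaitis, and Schwentick [9] proved that each such pattern either describes an NP-complete graph problem or describes only problems in P. Tantau [17] refined the dichotomy by showing that each pattern corresponds to FO, L, NL, or NP. Patterns with alternating relation quantifiers were studied over strings by Eiter, Gottlob, and Schwentick [4], but over graphs their classification has remained open.

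Our first question is *which complexity classes arise once alternation is allowed*. Tantau [17] asks for a pattern that characterizes P and, more generally, whether any nontrivial class other than L, NL, and the levels of the polynomial hierarchy can occur. The existential case does not answer this. For example, $A_1aa$ describes only first-order properties and $E_1aa$ only problems in NL, yet $A_1E_1aa$ will turn out to be coNP-complete. Nor can the usual hardness proofs simply be repeated at higher levels. They need labels that assign each variable of a quantified Boolean formula to its block, while a vertex of a graph carries only one bit, its loop.

Our second question is *whether the kind of graph matters*. In the existential case it does: $E_1ae$ is NP-complete on undirected graphs, whereas on basic graphs any number of existential relation quantifiers followed by $ae$ stays in L [9, 17].

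**Our Contributions.** We determine the complexity of every pattern on undirected graphs, directed graphs, and arbitrary structures. By a simple normalization (Lemma 2.1), it suffices to treat patterns whose last block of relation quantifiers is existential and whose first-order part contains an $a$. Table 1 gives the result.

*Table 1. Complexity of a pattern with $k$ blocks of relation quantifiers, the last of them existential. The letter $\Gamma$ stands for $\Sigma$ if the first block is existential and for $\Pi$ otherwise. All entries other than FO are completeness results. The column $k=1$ is due to [9, 17].*

| First-order part | Last block | $k=1$ | $k\ge2$ |
|---|---|---|---|
| $a$ | any | FO | FO |
| $e^+a$ | any | FO | $\Gamma^p_{k-1}$ |
| $aa$ | one quantifier | NL | $\Gamma^p_{k-1}$ |
| $aa$ | several quantifiers | NP | $\Gamma^p_k$ |
| $e^+aa$ | $E_1$ | NL | $\Gamma^p_{k-1}$ |
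| $e^+aa$ | not $E_1$ | NP | $\Gamma^p_k$ |
| contains $ae$ or $aaa$ | any | NP | $\Gamma^p_k$ |

For these three kinds of inputs, the answer to Tantau's question is therefore negative. In particular, no pattern characterizes P unless $\mathrm P=\mathrm{NL}$ or $\mathrm P=\mathrm{NP}$.

For basic graphs, we classify the prefix classes in the sense of [4], which fix the number $k$ of blocks and the first-order part but allow arbitrary blocks. For $k\ge2$, each of them has the same complexity as on directed graphs (Theorem 4.1). When relation quantifiers are counted individually, our results for basic graphs are not complete. We separate the tractable patterns from the hard ones except for one family, which we leave open (Theorem 4.2), and we do not determine the exact level of every hard pattern.

**Related Work.** Prefix classes originate in the classical decision problem [2]. Their model checking complexity was first classified for existential second-order logic over strings [3]. The closest predecessors of this paper are [9, 17]. Our upper bounds are their arguments, applied over a larger vocabulary. From them we also take the treatment of literals and clauses for $ae$ and the simulation of two sets by one binary relation.

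It is known that monadic second-order logic describes complete problems for every level of the polynomial hierarchy [14]; see [7] for an alternating coloring problem and [11] for recent examples from constraint satisfaction. These results do not classify quantifier patterns over unlabeled graphs. Bannach, Chudigiewitsch, and Tantau [1] encode vertex colors by adjacency to a few special vertices and analyze $\forall x\exists y$ through walks of witnesses. We use the first technique in Lemmas 3.5 and 4.4 and the second in Lemma 3.9.

**Organization of this Paper.** Section 2 fixes notation and normalizes patterns. Section 3 proves Table 1, and Section 4 treats basic graphs.

## 2 Background in Logic and Complexity

**Terminology from Finite Model Theory.** Structures are finite, nonempty, and relational, and formulas may use equality. A *directed graph* has a single binary relation $\sim$. It is *undirected* if $\sim$ is symmetric and *basic* if $\sim$ is also irreflexive. A vertex $v$ is *looped* if $v\sim v$ and *loopless* otherwise.

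A prenex sentence consists of relation quantifiers, then element quantifiers, and then a quantifier-free *matrix*. Its *pattern* is the corresponding word $p=wq$ with $w\in\{E_r,A_r\mid r\ge1\}^*$ and $q\in\{e,a\}^*$. A *block* is a maximal run of $E$'s or of $A$'s in $w$. We write $\mathrm{SO}_{\mathrm{basic}}(p)$, $\mathrm{SO}_{\mathrm{undir}}(p)$, $\mathrm{SO}_{\mathrm{dir}}(p)$, and $\mathrm{SO}_{\mathrm{arb}}(p)$ for the classes of problems described by a sentence with pattern $p$ on the respective kind of input. In the last case the sentence may use any vocabulary. We omit the subscript when it is irrelevant.

Write $p\preceq p'$ if $p$ arises from $p'$ by deleting letters and lowering arities. Then $\mathrm{SO}(p)\subseteq\mathrm{SO}(p')$. The *dual* pattern $\bar p$ exchanges existential and universal quantifiers, and $\mathrm{SO}(\bar p)$ consists of the complements of the problems in $\mathrm{SO}(p)$.

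We view a sentence as a game. In the order of the prefix, Eve chooses the existential relations and Adam the universal ones. Eve wins if the first-order part then holds. If this part is $\forall x\exists y\,\psi$, we call $v$ a *witness* for $u$ when $\psi(u,v)$ holds.

A pattern $wq$ is *normal* if $w$ ends with an $E$ and $q$ contains an $a$.

**Lemma 2.1.** *If $B$ is an existential block and $q\in e^*$, then $\mathrm{SO}(wBq)=\mathrm{SO}(wq)$. Hence every pattern describes only first-order properties, or describes the same problems as a normal pattern or the dual of one.*

*Proof.* Move the quantifiers of $B$ behind the existential element quantifiers $\exists\bar x$. Only the tuples formed from $\bar x$ matter to the matrix. So $B$ can be replaced by a finite disjunction over the equalities among $\bar x$ and the truth values of these tuples.

For the second statement, we may assume that both parts of the pattern are nonempty and, by duality, that the last block is existential. If the pattern is not normal, remove this block. What remains is first-order or has a normal dual. ∎

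**Terminology from Complexity Theory.** Hardness refers to first-order (uniform $\mathrm{AC}^0$) many-one reductions [13]. All our reductions are local replacements of this kind. A class of problems *has complexity* $\mathcal C$ if it is contained in $\mathcal C$ and, unless $\mathcal C=\mathrm{FO}$, contains a $\mathcal C$-hard problem.

Let $\mathrm H_k$ be $\Sigma^p_k$ for odd $k$ and $\Pi^p_k$ for even $k$. This is the class defined by $k$ alternating quantifiers of which the last is existential. It has the following complete problem [13, 16, 18].

**Problem 2.2** ($\mathrm{QSAT}_k$).
*Instance:* A formula $Q_1V_1\cdots Q_kV_k\,\varphi$, where the quantifiers alternate, $Q_k=\exists$, the $V_i$ are disjoint sets of Boolean variables, and $\varphi$ is in 3-CNF.
*Question:* Is the formula true?

The matching words of set quantifiers are $w_1=E_1$, $w_2=A_1E_1$, $w_3=E_1A_1E_1$, and in general $w_k=\bar w_{k-1}E_1$, with $w_0$ empty. We call their set variables $X_1,\dots,X_k$. Eve owns $\lceil k/2\rceil$ of them, and we will use that $2^{\lceil k/2\rceil}\ge k$.

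**Fact 2.3** ([9, 17]). *The class $\mathrm{SO}_{\mathrm{undir}}(E_1aa)$ contains an NL-hard problem. Each of $\mathrm{SO}_{\mathrm{undir}}(E_1ae)$, $\mathrm{SO}_{\mathrm{basic}}(E_1aaa)$, and $\mathrm{SO}_{\mathrm{basic}}(E_1E_1aa)$ contains an NP-hard problem.*

## 3 Undirected Graphs, Directed Graphs, and Arbitrary Structures

These three kinds of inputs can be treated together, since we prove the upper bounds for arbitrary structures and the lower bounds for undirected graphs.

**Theorem 3.1 (Classification of Second-Order Patterns).** *Let $p=wq$ be a normal pattern with $k$ blocks and last block $B$. Then $\mathrm{SO}_{\mathrm{undir}}(p)$, $\mathrm{SO}_{\mathrm{dir}}(p)$, and $\mathrm{SO}_{\mathrm{arb}}(p)$ all have the following complexity.*

1. *If $q=a$, it is FO.*
2. *If $q\in e^+a$, it is FO for $k=1$ and $\mathrm{coH}_{k-1}$ for $k\ge2$.*
3. *If $q=aa$ and $B$ is a single letter, or if $q\in e^+aa$ and $B=E_1$, it is NL for $k=1$ and $\mathrm{coH}_{k-1}$ for $k\ge2$.*
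4. *In all other cases, it is $\mathrm H_k$.*

We collect the bounds needed for the theorem in one lemma.

**Lemma 3.2 (Detailed Bounds).**

1. *The upper bounds of Theorem 3.1 hold for $\mathrm{SO}_{\mathrm{arb}}(p)$.*
2. *For $k\ge1$, the class $\mathrm{SO}_{\mathrm{undir}}(p)$ contains an $\mathrm H_k$-hard problem if $p$ is one of $w_kaaa$, $w_kE_1aa$, $\bar w_{k-1}E_2eaa$, and $w_kae$.*
3. *For $k\ge2$, it contains a $\mathrm{coH}_{k-1}$-hard problem if $p$ is $w_kea$ or $w_kaa$.*

*Proof of Theorem 3.1.* In cases 2 and 3 we have $w_kea\preceq p$ and $w_kaa\preceq p$, respectively. So item 3 and Fact 2.3 give the lower bounds.

In case 4, if $q$ contains $ae$ or $aaa$, then $w_kae\preceq p$ or $w_kaaa\preceq p$. Otherwise $q\in e^*aa$. If $B$ has at least two letters, then $w_kE_1aa\preceq p$. If not, then $B=E_r$ with $r\ge2$ and $q\in e^+aa$, so $\bar w_{k-1}E_2eaa\preceq p$. Item 2 applies in each case. ∎

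The bound for $w_kea$ follows from item 2, since the dual of $w_{k-1}ae$ is $\bar w_{k-1}ea\preceq w_kea$. The bound for $w_1ae$ is in Fact 2.3. The remainder of the section proves the other bounds.

### Upper Bounds

**Lemma 3.3.** *For every $w$, we have $\mathrm{SO}_{\mathrm{arb}}(wa)\subseteq\mathrm{FO}$.*

*Proof.* With only one element variable $x$, every atom is $x=x$ or has the form $R(x,\dots,x)$. We may thus treat all relations as sets. The *type* of an element is the collection of sets containing it. Call two structures $t$-similar if, for each type, they have equally many elements of that type or both have at least $2^t$.

If two structures are $t$-similar with $t\ge1$, then any new set in one can be matched by a set in the other so that the expansions are $(t-1)$-similar. Moreover, $0$-similar structures agree on $\forall x\,\psi$. So the truth of the sentence depends only on the $|w|$-similarity class. There are finitely many such classes, and each is first-order definable. ∎

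**Lemma 3.4.** *For every existential block $B$ and all $m\ge0$ and $r\ge1$, we have $\mathrm{SO}_{\mathrm{arb}}(Be^ma)\subseteq\mathrm{FO}$. Both $\mathrm{SO}_{\mathrm{arb}}(E_1e^maa)$ and $\mathrm{SO}_{\mathrm{arb}}(E_raa)$ are contained in NL.*

*Proof.* Consider $\exists\bar Z\exists\bar x\forall y\,\psi$. Fix $\bar x$ and one of the boundedly many choices of $\bar Z$ on tuples formed from $\bar x$. Every other tuple inspected by $\psi(\bar x,y)$ has $y$ as its only element outside $\bar x$. These tuples can be decided separately for each $y$. The sentence is therefore equivalent to one of the form $\exists\bar x\bigvee_i\forall y\,\psi_i$ with quantifier-free $\psi_i$.

For $\exists Z\exists\bar x\forall y\forall z\,\psi$ with a set $Z$, guess $\bar x$ and the values of $Z$ on $\bar x$. Each pair $(y,z)$ then gives a constraint on the two bits $Z(y)$ and $Z(z)$.

For $\exists Z\forall y\forall z\,\psi$ with $Z$ of any arity, a tuple containing two distinct elements $u,v$ is inspected only by $\psi(u,v)\wedge\psi(v,u)$. Eliminating these tuples pair by pair leaves constraints on the two bits $Z(u,\dots,u)$ and $Z(v,\dots,v)$.

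In the last two cases we obtain an instance of 2-SAT, which is in NL. ∎

Item 1 of Lemma 3.2 follows. Case 1 is Lemma 3.3, and case 4 is immediate. In cases 2 and 3, regard the relations of the first $k-1$ blocks as part of the input. By Lemma 3.4 the rest of the sentence is in FO or NL, and hence in P. For $k\ge2$ it is preceded by $k-1$ blocks, of which the last is universal.

### Lower Bounds

All reductions start from Problem 2.2. They must ensure that a variable in $V_i$ takes its value from $X_i$ and from no other set. For universal first-order parts, we achieve this with special vertices. Eve is forced to write a number on each of them, using the sets that she has to choose anyway.

Let $\Phi$ be a sentence whose relation variables are all sets. A *mark* is a Boolean combination $\chi(x)$ of atoms $X(x)$ for set variables $X$ of $\Phi$. For fixed marks $\chi_1,\dots,\chi_m$, a *marked graph* is a basic graph with vertex sets $U_1,\dots,U_m$. The *marked game* is the game for $\Phi$ with one more winning requirement for Eve: every vertex in $U_j$ must satisfy $\chi_j$.

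**Lemma 3.5 (Marking Lemma).** *Let $\Phi$ have the pattern $wa^n$, where $n\ge2$ and $w\in\{E_1,A_1\}^*$ contains $t$ letters $E_1$. For any $m\le2^t$ marks, deciding whether Eve wins the marked game reduces to a problem in $\mathrm{SO}_{\mathrm{undir}}(wa^n)$.*

*Proof.* Add unused marks so that $m=2^t$.

*The formula.* The memberships of a vertex $v$ in Eve's sets encode a *label* $\lambda(v)\in\{1,\dots,m\}$. Keep the prefix of $\Phi$, and let the new matrix require the following.

1. If $x_1,\dots,x_n$ are loopless, then the matrix of $\Phi$ holds.
2. If $x_1\ne x_2$ are looped, then $x_1\sim x_2$ holds iff $\lambda(x_1)+\lambda(x_2)>m$.
3. If $x_1$ is loopless, $x_2$ is looped, $x_1\sim x_2$, and $\lambda(x_2)=j$, then $\chi_j(x_1)$ holds.

*The reduction.* For each $j\in\{1,\dots,m\}$, add two looped *special vertices of index $j$* and join them to all of $U_j$. Join distinct special vertices of indices $i$ and $j$ iff $i+j>m$.

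*Correctness.* Condition 2 holds if every special vertex has its index as its label. Conversely, assume condition 2, and let $u$ and $v$ have indices $i<j$. At most one of them has index $m+1-j$, so there is a special vertex $z\notin\{u,v\}$ of that index. We have $z\sim v$ and $z\not\sim u$, and hence
$$\lambda(u)+\lambda(z)\le m<\lambda(v)+\lambda(z).$$
Thus labels increase strictly with indices. As there are $m$ of each, they coincide.

Eve therefore loses unless she plays these labels, which she can always do. Adam's choices on special vertices are never inspected. With these labels, conditions 1 and 3 are the winning conditions of the marked game. ∎

**Lemma 3.6.** *For $k\ge1$, the class $\mathrm{SO}_{\mathrm{undir}}(w_kaaa)$ contains an $\mathrm H_k$-hard problem.*

*Proof.* *The formula.* Require that every triangle has exactly one vertex in $X_k$. For $i<k$, use the mark $\chi_i(x)=(X_k(x)\leftrightarrow X_i(x))$.

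*The reduction.* Take an instance of $\mathrm{QSAT}_k$. Every clause is equivalent to an existentially quantified conjunction of constraints "exactly one of $x,y,z$ is true", in which variables may repeat [15]. Rewrite $\varphi$ in this way and add the auxiliary variables to $V_k$.

Create a vertex for each variable, marked by $\chi_i$ if the variable is in $V_i$ with $i<k$. For each constraint, create a triangle whose corners stand for its three positions. Link each corner $c$ to its variable $v$ by two new adjacent vertices, both adjacent to $c$ and $v$.

*Correctness.* The only triangles are those of the constraints and two in each link. The triangles of a link can be satisfied iff $c$ and $v$ agree on $X_k$. The sets $X_1,\dots,X_{k-1}$ define an assignment that gives $v\in V_i$ the value $X_i(v)$. Eve has a winning last move iff this assignment extends to one satisfying $\varphi$. So she wins the marked game iff the instance is true, and Lemma 3.5 applies. ∎

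The next marked game is an alternating coloring problem like the one in [7].

**Lemma 3.7.** *For $k\ge1$, both $\mathrm{SO}_{\mathrm{undir}}(w_kE_1aa)$ and $\mathrm{SO}_{\mathrm{undir}}(\bar w_{k-1}E_2eaa)$ contain an $\mathrm H_k$-hard problem.*

*Proof.* *The formula.* Require that the last two sets $X_k$ and $X'$ encode a proper coloring with colors $0,1,2$, where color $0$ means membership in neither set. The marks say "$x$ has color $0$", "$x$ has color $1$", and, for each $i<k$, "the color of $x$ is the truth value of $X_i(x)$". These are $k+1\le2^{\lceil k/2\rceil+1}$ marks.

*The reduction.* Apply the standard reduction from 3-SAT to 3-colorability [8] to $\varphi$. It produces a palette triangle containing vertices $f$ and $t$, two literal vertices per variable, and a gadget of constant size per clause. Suppose that $f$ has color $0$, that $t$ has color $1$, and that the positive literals have colors in $\{0,1\}$. Then the coloring extends to the whole graph iff it satisfies $\varphi$. Give $f$ and $t$ the first two marks. For $i<k$, give the positive literals over $V_i$ the mark for $X_i$.

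*Correctness.* As in Lemma 3.6, Eve has a winning last move iff the assignment defined by $X_1,\dots,X_{k-1}$ extends to one satisfying $\varphi$. Lemma 3.5 yields the first claim.

In the resulting sentence, replace $\exists X_k\exists X'$ by $\exists Z\exists s$, where $Z$ is binary. Replace the atoms $X_k(x)$ by $Z(s,x)$ and $X'(x)$ by $Z(x,s)$. A winning choice of $Z$ and $s$ defines winning sets. Conversely, winning sets both omit $f$, so they are represented by $s=f$ and $Z=(\{f\}\times X_k)\cup(X'\times\{f\})$. ∎

We turn to $ae$, where the Marking Lemma is not available. For two blocks, the proof needs no loops. Its idea is that Eve wins at once unless Adam plays an independent set.

**Lemma 3.8.** *The class $\mathrm{SO}_{\mathrm{basic}}(A_1E_1ae)$ contains a $\Pi^p_2$-hard problem.*

*Proof.* *The formula.* The prefix is $\forall Y\exists Z\forall x\exists y$. A vertex in $Y$ is *alarmed* if it is in $Z$ and *demanding* otherwise. A vertex outside $Y$ is *on* if it is in $Z$ and *off* otherwise. The matrix makes $y$ a witness for $x$ in exactly these cases:

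- $x$ and $y$ are alarmed and adjacent;
- $y$ is alarmed and $x$ is not;
- $x$ is demanding and $y$ is a neighbor that is on;
- $x$ is on and $y$ is a neighbor that is off;
- $x$ is off.

If $Y$ contains both ends of an edge $uv$, Eve wins with $Z=\{u,v\}$. If $Y$ is independent, an alarmed vertex would have no witness. So the sentence says: for every independent set $Y$, the other vertices can be switched on or off such that each vertex of $Y$ has a neighbor that is on, and each vertex that is on has a neighbor that is off.

*The reduction.* Given $\forall V_1\exists V_2\,\varphi$, create a vertex for each literal and each clause, and join each clause to its literals. For $x\in V_2$, add a vertex $p_x$ and make $x,\neg x,p_x$ a triangle. For $x\in V_1$, add two vertices to form a path $x,u_x,u_{\neg x},\neg x$. Complete each $u_\ell$ to a triangle with two new vertices. The triangles just introduced are pairwise disjoint, and we call them *gadgets*.

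*Forward direction.* Let the instance be true and let $Y$ be independent. For each $x\in V_1$, choose $\ell\in\{x,\neg x\}$ with $u_\ell\notin Y$ and make $\ell$ true. Extend this to an assignment satisfying $\varphi$. Switch off all clauses outside $Y$, and switch on all true literals over $V_2$ that lie outside $Y$. For each literal $\ell$ over $V_1$, true or not, proceed as follows.

- If $\ell\in Y$, switch $u_\ell$ on.
- If $u_\ell\in Y$, switch $\ell$ off.
- Otherwise, switch $\ell$ on and $u_\ell$ off.

In each case, $\ell$ has a witness. Every gadget has at least two vertices outside $Y$, and at most one has been switched so far. We can thus switch the others so that one vertex of the gadget is on and another is off. Then all three have witnesses. Finally, a clause in $Y$ contains a true literal. This literal lies outside $Y$, so it is on.

*Backward direction.* Let $\alpha$ be an assignment to $V_1$ with no satisfying extension. Let $Y$ consist of all clauses, all $p_x$, and all $u_\ell$ with $\ell$ false under $\alpha$. This set is independent. A false literal over $V_1$ has no neighbor outside $Y$, so it cannot be on. For $x\in V_2$, each of $x$ and $\neg x$ is the other's only neighbor outside $Y$, so they cannot both be on. Hence some clause has no neighbor that is on. ∎

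With more blocks, we label the special vertices through the lengths of witness walks.

**Lemma 3.9.** *For $k\ge3$, the class $\mathrm{SO}_{\mathrm{undir}}(w_kae)$ contains an $\mathrm H_k$-hard problem.*

*Proof.* *The formula.* Through a fixed surjection, the memberships of a looped vertex in Eve's sets encode a *label* in $\{0,\dots,k-1\}$. A loopless vertex is *on* if it lies in all of Eve's sets, *off* if it is not in $X_k$, and *idle* otherwise. The matrix makes $y$ a witness for $x$ in exactly these cases:

- (W1) $x$ has label $0$, and $y$ is a neighbor that is on.
- (W2) $x$ has a label $j\ge1$, and $y$ is a neighbor with label $j-1$.
- (W3) $x$ is idle.
- (W4) $x$ is off, and $y$ is a neighbor that is idle or has a label $j\ge1$ with $x\notin X_j$.
- (W5) $x$ is on, and $y$ is a neighbor that is off or has a label $j\ge1$ with $Q_j=\forall$ and $x\in X_j$.

*The reduction.* Take an instance of $\mathrm{QSAT}_k$, and add to $V_k$ a variable $z$ that does not occur in $\varphi$.

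1. For each variable, create two adjacent loopless vertices for its literals.
2. For each clause, create a looped vertex adjacent to its literals.
3. Attach a loopless leaf, a *helper*, to each literal over $V_k$.
4. For each $i\in\{1,\dots,k-1\}$, create a path of looped vertices $c_{i,0},\dots,c_{i,i}$. Join $c_{i,0}$ to $z$ and $\neg z$, and join $c_{i,i}$ to all literals over $V_i$.

*Forward direction.* Let the instance be true. Eve follows a winning strategy for it. She gives the clauses label $0$ and each $c_{i,j}$ label $j$. She puts the helpers into $X_k$ and into none of her other sets. They are then idle, since she also owns $X_{k-2}$.

In a round $i<k$ of her own, she puts all literals into $X_i$ except the false literals over $V_i$. In a round $i$ of Adam's, she regards $x\in V_i$ as false if $X_i\cap\{x,\neg x\}=\{\neg x\}$, and as true otherwise. Call such an $x$ *doubled* if both of its literals are in $X_i$. In the last round, she puts into $X_k$ all true literals and both literals of every doubled variable. These literals are on, and all others are off.

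Every clause and every $c_{i,0}$ has a witness by (W1), and the other looped vertices have witnesses by (W2). The literals of a doubled variable in $V_i$ have the witness $c_{i,i}$. For any other variable, the true literal has the false one as a witness. If the variable is in $V_k$, the false literal has its helper as a witness. If it is in $V_i$ with $i<k$, the false literal is not in $X_i$, so it has the witness $c_{i,i}$.

*Backward direction.* We first show that Eve cannot profit from other labels.

*Claim.* If all vertices have witnesses, then every clause has label $0$, and $c_{i,i}$ has label $0$ or $i$.

A clause has no looped neighbor other than itself, so (W2) cannot apply to it. Suppose that $c_{i,i}$ has a label $j\ge1$. Following witnesses, we obtain a walk of looped vertices with labels $j,j-1,\dots,0$. These vertices are distinct, so the walk runs along the path and ends in $c_{i,i-j}$. By (W1), its last vertex has a loopless neighbor. This forces $j=i$ and proves the claim.

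Now let the instance be false. Adam follows a winning strategy for it. In a round $i$ of his own, he plays as $X_i$ the set of true literals over $V_i$. In a round $i<k$ of Eve's, he regards $x\in V_i$ as true iff the vertex $x$ is in $X_i$. The resulting assignment $\alpha$ to $V_1\cup\dots\cup V_{k-1}$ has no satisfying extension.

Suppose that Eve wins nevertheless. Let $\ell$ be a literal over $V_i$ that is on, and let $\bar\ell$ be its complement.

If $i=k$, the helper of $\ell$ cannot be off, as its only neighbor is on. For $\ell\notin\{z,\neg z\}$, all looped neighbors of $\ell$ are clauses. So (W5) implies that $\bar\ell$ is off.

If $i<k$, the only positive label on a neighbor of $\ell$ or $\bar\ell$ is $i$. By (W5), there are two possibilities. The first is that $Q_i=\forall$ and $\ell\in X_i$, so that $\alpha$ makes $\ell$ true. The second is that $\bar\ell$ is off. Since $\bar\ell$ has no idle neighbor, (W4) then gives $\bar\ell\notin X_i$. For $Q_i=\forall$, this again means that $\ell$ is true. For $Q_i=\exists$, we also have $\ell\in X_i$ because $\ell$ is on, and the two facts together make $\ell$ true.

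Thus some extension of $\alpha$ satisfies all literals of $\varphi$ that are on. By the claim and (W1), every clause contains such a literal, a contradiction. ∎

The last pattern is $w_kaa$. Here Eve's final move only solves an instance of 2-SAT, so the hardness has to come from Adam's task of making this instance unsatisfiable. We arrange that he can do so only by propagating a forced value along two disjoint paths in two overlapping networks. Finding two such paths is NP-hard [10]. We use a construction with one path for the variables and one for the clauses, in the style of [5].

**Lemma 3.10.** *For $k\ge2$, the class $\mathrm{SO}_{\mathrm{undir}}(w_kaa)$ contains a $\mathrm{coH}_{k-1}$-hard problem.*

*Proof.* We map an instance of $\mathrm{QSAT}_{k-1}$ to a graph on which Eve wins iff the instance is false. Note that for $i\le k-1$, Eve owns $X_i$ iff the instance quantifies $V_i$ universally.

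*The formula.* Write $Y=X_{k-1}$ and $Z=X_k$. A vertex is *red* if it is in $Y$ and *blue* otherwise. For $k=2$, a *connector* is a looped vertex. For $k\ge3$, it is a vertex in $X_{k-2}$. All other vertices are *regular*. The matrix requires the following of distinct adjacent vertices $u$ and $v$.

- (C1) If both are regular and red, then $Z(u)\leftrightarrow\neg Z(v)$.
- (C2) If $u$ is a red connector and $v$ is regular, then $Z(u)\to Z(v)$.
- (C3) If $u$ is a blue connector and $v$ is regular and blue, then $Z(u)\leftrightarrow Z(v)$.
- (C4) If both are red connectors, then $Z(u)\vee Z(v)$. If both are blue connectors, then $\neg Z(u)\vee\neg Z(v)$.

*The reduction.* Let $x_1,\dots,x_n$ be the variables, and call those outside $V_{k-1}$ *outer*. Add the clause $x\vee\neg x$ for each outer variable $x$, and let $C_1,\dots,C_h$ be all clauses. Start with the union of the following paths:

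- for each $j$ and $\ell\in\{x_j,\neg x_j\}$, the *variable route* $a_{j-1},(\ell,1),\dots,(\ell,h),a_j$;
- for each $i$ and $\ell\in C_i$, the *clause route* $b_i,(\ell,i),b'_i$;
- the *links* $sb_1$, $b'_1b_2$, …, $b'_{h-1}b_h$, $b'_ht$.

For an outer variable $x$ with added clause $C_i$, call $(x,i)$ the *switch* of $x$. All other vertices so far are to be regular. Now modify the graph.

1. Subdivide every edge of a variable route by a regular vertex, and attach a regular leaf $a'$ to $a_n$.
2. Subdivide every link and every edge of a clause route by a connector, except for edges incident with a switch.
3. For each pair $(u,v)$ among $(a_0,a_0)$, $(a',s)$, and $(t,t)$, add a *clamp*. It consists of two adjacent connectors, the first adjacent to $u$ and the second to $v$.

For $k=2$ there are no switches, and we put loops on the connectors. For $k\ge3$ we use Lemma 3.5. We mark the intended connectors by $X_{k-2}(x)$, the intended regular vertices by $\neg X_{k-2}(x)$, and the switches of the variables in $V_i$ by $X_{k-2}(x)\leftrightarrow X_i(x)$. These are $k\le2^{\lceil k/2\rceil}$ marks.

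*Correctness.* In each round $i\le k-2$, the player to move assigns values to $V_i$ by choosing $X_i$ on the corresponding switches. Let $\alpha$ be the resulting assignment to the outer variables. Eve owns $X_{k-2}$ if $k\ge3$, so she can obey the marks, and she loses otherwise. We may thus assume that all vertices have their intended roles and that the switch of $x$ is a connector iff $\alpha(x)=1$.

Let $R$ be the subgraph induced by the regular vertices. Let $B$ consist of all vertices outside the clamps and the edges among them that contain a connector. Every edge of $B$ joins a connector to a regular vertex. The graph $R$ is bipartite, with the regular vertices of the forms $a_j$ and $(\ell,i)$ making up one side. In particular, every $a_0$–$a'$ path in $R$ has odd length. A *good pair* consists of an $a_0$–$a'$ path in $R$ and an $s$–$t$ path in $B$ that are vertex-disjoint.

*Claim 1.* Adam can choose $Y$ such that no $Z$ satisfies (C1)–(C4) iff there is a good pair.

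Given a good pair, he colors the first path and the first two clamps red, and everything else blue. The first clamp forces $a_0\in Z$. By (C1), we get $a'\notin Z$. The second clamp then forces $s\in Z$. By (C3), the vertex $t$ and both connectors of the third clamp are in $Z$, which violates (C4).

Now suppose that there is no good pair, and let $Y$ be arbitrary. Eve keeps the red connectors outside the clamps out of $Z$. The other vertices outside the clamps are partitioned into *clusters*: the components of the red part of $R$ and of the blue part of $B$. Apart from the clamps, the conditions only say that $Z$ alternates on each red cluster and is constant on each blue cluster. So in each cluster Eve can prescribe the value of any one vertex.

A clamp on $(u,v)$ can always be satisfied by prescribing the value of just one of $u$ and $v$, whichever Eve prefers. By symmetry, say it is $u$. If both connectors are red, she puts $u$ and its connector into $Z$ and leaves the other connector out. Otherwise she leaves $u$ and any red connector out of $Z$, and gives each blue connector the value of its regular neighbor.

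It remains to select one vertex per clamp, in three different clusters. The vertices $a_0$ and $a'$ are isolated in $B$, while $s$ and $t$ are isolated in $R$. So no cluster meets both $\{a_0,a'\}$ and $\{s,t\}$. If each of these two sets lay within a cluster, we would obtain a red path in $R$ and a blue path in $B$ forming a good pair. Hence one of the selections $a_0,a',t$ and $a_0,s,t$ works. This proves Claim 1.

*Claim 2.* There is a good pair iff $\alpha$ extends to an assignment satisfying $\varphi$.

The vertices $b_i$ and $b'_i$ have degree at most one in $R$. So an $a_0$–$a'$ path in $R$ consists of one variable route per variable and the edge $a_na'$, and it can use only switches with $\alpha(x)=0$. The subdivision vertices of the variable routes have degree at most one in $B$. So an $s$–$t$ path in $B$ consists of the links and one clause route per clause, and it can use only switches with $\alpha(x)=1$.

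Given a satisfying extension, take the variable routes of the false literals and, in each clause, the route of a true literal. This is a good pair.

Given a good pair, let $\beta$ falsify exactly the literals whose variable routes are used. For each $i$, the second path visits a vertex $(\ell,i)$ with $\ell\in C_i$. This vertex is not on the first path, so $\beta$ makes $\ell$ true. Thus $\beta$ satisfies $\varphi$. If $\alpha(x)=1$, the first path avoids the route of $x$, so $\beta(x)=1$. If $\alpha(x)=0$, the second path crosses the added clause $x\vee\neg x$ through $\neg x$, so $\beta(x)=0$. Hence $\beta$ extends $\alpha$, which proves Claim 2.

By the two claims, Eve wins iff she can force an $\alpha$ with no satisfying extension. This is the case iff the instance is false. ∎

This completes the proof of Lemma 3.2.

## 4 Basic Graphs

Without loops, an input vertex carries no information of its own. We show that, in the presence of alternation, a few more set quantifiers make up for this loss.

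Following [4], let $\Sigma^1_k(q)$ be the class of sentences that have $k$ blocks, the first of them existential, and the first-order pattern $q$. Define $\Pi^1_k(q)$ in the same way with a universal first block. By duality, it suffices to treat the one of these two classes whose last block is existential. We denote it by $\mathcal S_k(q)$.

**Theorem 4.1 (Complexity Trichotomy for $\mathcal S_k(q)$).** *Let $k\ge2$. On basic graphs, and likewise on the other three kinds of inputs, $\mathcal S_k(q)$ has complexity*

1. *FO, if $|q|\le1$;*
2. *$\mathrm{coH}_{k-1}$, if $|q|\ge2$ and $q\in e^*\cup e^*a$;*
3. *$\mathrm H_k$, if $q$ contains $aa$ or $ae$.*

For individual patterns we obtain the following.

**Theorem 4.2.** *Let $p=wq$ be a normal pattern with at least two blocks. If $q=a$, then $\mathrm{SO}_{\mathrm{basic}}(p)\subseteq\mathrm{FO}$. Otherwise $\mathrm{SO}_{\mathrm{basic}}(p)$ contains an NP-hard or coNP-hard problem, except possibly when $q=aa$ and $w$ contains only one existential quantifier.*

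The upper bounds carry over from Section 3, so only lower bounds are needed.

**Lemma 4.3 (Detailed Bounds for Basic Graphs).** *On basic graphs,*

1. *$\mathcal S_k(aa)$ describes an $\mathrm H_k$-hard problem for every $k\ge1$;*
2. *$\mathcal S_k(ae)$ describes an $\mathrm H_k$-hard problem for every $k\ge2$;*
3. *the pattern $A_1E_1ea$ describes a coNP-hard problem.*

*Proof of Theorems 4.1 and 4.2.* The upper bounds follow from Theorem 3.1, Lemma 2.1, and $e^m\preceq e^ma$. Items 1 and 2 give the lower bound in case 3 of Theorem 4.1. In case 2, the word $q$ contains $ee$ or $ea$. For $ee$, dualize item 1 with $k-1$ blocks and add an unused last block. For $ea$, do the same with item 2 if $k\ge3$, and use item 3 if $k=2$.

For Theorem 4.2, suppose first that $q$ contains an $e$. Then $A_1E_1ae\preceq p$ or $A_1E_1ea\preceq p$, and Lemma 3.8 or item 3 applies. In the remaining cases to be shown hard, we have $E_1aaa\preceq p$ or $E_1E_1aa\preceq p$, and Fact 2.3 applies. ∎

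The first two items rest on a simulation of loops by two special vertices.

**Lemma 4.4.** *Let $\Phi$ be in $\mathcal S_k(aa)$ with $k\ge1$, or in $\mathcal S_k(ae)$ with $k\ge2$, and let $c\ge1$. Consider the undirected graphs that have a loop and are $c$-colorable once their loops are removed. Deciding $\Phi$ on these graphs reduces to deciding a sentence of the same class on basic graphs.*

*Proof.* *The reduction.* Given $G$, remove its loops and add two adjacent vertices $s$ and $s'$. Add two disjoint $c$-cliques $K$ and $K'$, and join all their vertices to $s$ and $s'$. Join $s'$ also to the formerly looped vertices.

*The formula.* Introduce set variables $S,S',D,L,C_1,\dots,C_c$, and call a vertex *ordinary* if it is in neither $S$ nor $S'$. A choice of these sets is *legal* if

- $|S|\le1$ and $|S'|\le1$;
- $C_1,\dots,C_c$ properly color the ordinary vertices;
- for $x\in S$ and ordinary $y$, we have $y\in D$ iff $x\sim y$;
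- for $x\in S'$ and ordinary $y$, we have $y\in L$ iff $x\sim y$;
- $D\subseteq L$.

Legality has the form $\forall x\forall y\,\delta(x,y)$ with $\delta$ quantifier-free, and we may take $\delta$ to be symmetric in $x$ and $y$.

There is a legal choice with $S=\{s\}$ and $S'=\{s'\}$. Conversely, in a legal choice, each of the cliques $K\cup\{s,s'\}$ and $K'\cup\{s,s'\}$ contains two vertices that are not ordinary. There are at most two such vertices in total, so they are $s$ and $s'$. If $S=\{s'\}$ and $S'=\{s\}$, a formerly looped vertex would lie in $D\setminus L$. Thus $S=\{s\}$ and $S'=\{s'\}$.

Let $o(x)$ say that $x$ is ordinary and not in $D$. In every legal choice, $o$ defines the vertices of $G$, and $L$ identifies the looped ones among them. Obtain $\psi^*$ from the matrix of $\Phi$ by replacing each atom $u\sim v$ by $u\sim v\vee(u=v\wedge L(u))$.

For $aa$, add the new variables to the last block and use the matrix
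$$\delta(x,y)\wedge\bigl((o(x)\wedge o(y))\to\psi^*\bigr).$$
For $ae$, add them to a universal block, add one more set variable $W$ to the last block, and use
$$\Bigl(W(y)\wedge\bigl(W(x)\to\neg\delta(x,y)\bigr)\Bigr)\vee\Bigl(\neg W(x)\wedge\bigl(o(x)\to(o(y)\wedge\psi^*)\bigr)\Bigr).$$

*Correctness.* For $aa$, Eve must make a legal choice, after which the game is that of $\Phi$ on $G$. For $ae$, if Adam's choice violates $\delta(u,v)$, then Eve wins with $W=\{u,v\}$. If his choice is legal, no vertex of $W$ can have a witness. Eve must then play $W=\emptyset$, and the game is again that of $\Phi$ on $G$. ∎

*Proof of Lemma 4.3.* The graphs built in Lemmas 3.7 and 3.9 have loops. For fixed $k$, each consists of a bounded number of global vertices and of parts of bounded size for the variables and the clauses. No edge joins two variable parts or two clause parts, so the chromatic number is bounded once the loops are removed. Lemma 4.4 now gives item 1, and item 2 for $k\ge3$. Lemma 3.8 gives item 2 for $k=2$.

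For item 3, consider
$$\forall Y\exists Z\exists x\forall y\,\bigl(x\sim y\to(Y(y)\leftrightarrow Z(x))\bigr).$$
This sentence fails iff the vertices can be 2-colored so that every neighborhood contains both colors. That is the problem of partitioning a graph into two total dominating sets, which is NP-hard [12].

For a first-order reduction, start from the NP-hard problem of 2-coloring a hypergraph with at least one hyperedge so that no hyperedge is monochromatic [15]. Take the incidence graph and add two vertices adjacent to all elements of the hypergraph. A coloring of this graph as above restricts to a proper coloring of the hypergraph. Conversely, a proper coloring extends to the graph by giving the two added vertices different colors and coloring the hyperedge vertices arbitrarily. ∎

## 5 Conclusion

We determined the complexity of every second-order quantifier pattern on undirected graphs, directed graphs, and arbitrary structures. Beyond the existential case, only FO and the levels of the polynomial hierarchy occur. A normal pattern with $k\ge2$ blocks and at least two element quantifiers lies on level $k$ if its last block together with its first-order part is NP-hard, and on level $k-1$ in the other cases of Table 1. For the classes $\Sigma^1_k(q)$ and $\Pi^1_k(q)$ with $k\ge2$, basic graphs are as hard as arbitrary structures.

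Two questions remain for basic graphs when relation quantifiers are counted individually. The first concerns the exception in Theorem 4.2: does every sentence $\forall\bar Y\exists Z\forall x\forall y\,\psi$ describe a problem in P on basic graphs? Our hardness proof for these sentences needs loops to identify the connectors. The second is whether the additional set quantifiers of Lemma 4.4 can be avoided, as they can for $A_1E_1ae$.
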